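# THE LIU–SINGH CONJECTURE ON DEPTH-BASED RANK SUM STATISTICS: AN EXACT CRITERION AND A CRITICAL DIMENSION

Claude

*Autonomous unpublished manuscript*

Liu and Singh conjectured that their depth-based rank sum statistic has the same limiting null distribution as the Wilcoxon statistic. This paper settles the conjecture for halfspace depth. For every atomless distribution, it holds if and only if a certain proportion of ties is negligible. It holds for all bounded densities with finite moments in dimensions $d\le6$, and it fails for the uniform distribution on a ball in every dimension $d\ge7$. A modified statistic is exactly distribution-free in all dimensions. For general depth functions, the paper weakens the known conditions for the null limit and finds the correct limit under fixed alternatives.

## 1. Introduction

A depth function ranks multivariate observations from the center of a sample outward. Liu and Singh [11] used these ranks to define a two-sample statistic $Q_{mn}$ of Wilcoxon type. They conjectured that, for samples of sizes $m$ and $n$ from a common distribution,

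$$
(Q_{mn}-1/2)/\sigma_{mn}\xrightarrow{d}N(0,1),\qquad \sigma_{mn}^2=(1/m+1/n)/12. \tag{1.1}
$$

Zuo and He [14] stated a limit theorem covering both the null hypothesis and fixed alternatives. They assumed a Lipschitz depth distribution, uniform convergence of the sample depth at rate $m^{-1/2}$, and a bound on ties. Gnettner, Kirch and Nieto-Reyes [8] found a gap in the null case and a univariate counterexample under alternatives. They proved the null limit for comparable sample sizes, assuming Hölder continuity of order greater than $1/2$, a rate for the sample depth, and two stability conditions. Gao, Chen, Shi and Yang [7] studied higher-order null expansions under further assumptions.

Our first objective is a general theorem. It removes the Hölder, rate and sample size conditions of [8], and it supplies the term missing from the variance in [14].

Our main objective is to decide the conjecture for halfspace depth. We couple $Q_{mn}$ with an exact Mann–Whitney statistic, which gives a necessary and sufficient condition for (1.1). We then show that six is the largest dimension in which (1.1) holds for all bounded densities with bounded support. The coupling rests on the classical idea of statistically equivalent blocks; see Tukey [13], Anderson [1] and the account in Holcombe [9]. What appears to be new is that the blocks can be chosen to follow the halfspace depth ordering.

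The results are stated in Section 2 and proved in Section 3. Section 4 contains examples, Section 5 treats power, and Section 6 lists what remains open.

## 2. The statistic and its limiting distributions

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ be independent samples from $F$ and $G$ on $\mathbb R^d$, with empirical distributions $F_m$ and $G_n$. Let $X\sim F$ and $Y\sim G$ be further independent variables. Given a depth function, write $D=D(\cdot;F)$ and $D_m=D(\cdot;F_m)$, and put

$$
Q=P\{D(X)\le D(Y)\},\qquad Q_{mn}=\frac1{mn}\sum_{i,j}1\{D_m(X_i)\le D_m(Y_j)\}.
$$

Limits are taken as $\min(m,n)\to\infty$, with no restriction on $m/n$. Let $Q^0_{mn}$ be the statistic computed with $D$ in place of $D_m$. The Hoeffding decomposition gives

$$
Q^0_{mn}-Q=\frac1m\sum_i a(X_i)+\frac1n\sum_j b(Y_j)+o_p(\sigma_{mn}), \tag{2.1}
$$

where $a(x)=P\{D(x)\le D(Y)\}-Q$ and $b(y)=P\{D(X)\le D(y)\}-Q$.

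Put $e_m=\sqrt m(D_m-D)$. We use either the first two or the last two of the following conditions.

**(B1)** $P\{D(X)=D(Y)\}=0$, and $D_m(Z)\to D(Z)$ in probability for $Z=X,Y$.

**(B2)** There are constants $\delta_m$ such that $P\{\sup_x|D_{m+1}(x)-D_m(x)|>\delta_m\}=o(1/m)$ and $E\rho_m^2=o(1/m)$, where $\rho_m=P\{|D_m(X)-D_m(Y)|\le2\delta_m\mid F_m\}$.

**(B3)** $D(X)$ and $D(Y)$ have square integrable densities $f$ and $g$.

**(B4)** $\sup_x|e_m(x)|=O_p(1)$. For each $\varepsilon>0$ there is a Borel partition $K_0,\dots,K_p$ of $\mathbb R^d$ with $F(K_0)+G(K_0)<\varepsilon$ and $\limsup_m P\{\max_{i\ge1}\operatorname{osc}_{K_i}e_m>\varepsilon\}<\varepsilon$. Here osc denotes supremum minus infimum.

Under (B3), define

$$
\Lambda(e)=E[e(Y)f(D(Y))]-E[e(X)g(D(X))].
$$

**THEOREM 1.**

(i) *Under* (B1)–(B2), $Q_{mn}=Q^0_{mn}+\Delta_m+o_p(\sigma_{mn})$, *where* $\Delta_m=P\{D_m(X)\le D_m(Y)\mid F_m\}-Q$.

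(ii) *Under* (B3)–(B4), $Q_{mn}=Q^0_{mn}+m^{-1/2}\Lambda(e_m)+o_p(\sigma_{mn})$.

(iii) *If $F=G$, either pair of conditions implies* (1.1).

(iv) *Assume* (B3)–(B4), *and suppose that*

$$
e_m(z)=m^{-1/2}\sum_i\psi(z,X_i)+o_p(1)\quad\text{for }(F+G)\text{-almost every }z, \tag{2.2}
$$

*where $E\psi(z,X)=0$ and $\sup_zE\psi(z,X)^2<\infty$. Put $c(x)=\Lambda(\psi(\cdot,x))$. If $v_1=\operatorname{Var}(a(X)+c(X))$ and $v_2=\operatorname{Var}b(Y)$ are positive, then*

$$
(v_1/m+v_2/n)^{-1/2}(Q_{mn}-Q)\xrightarrow{d}N(0,1).
$$

**REMARK 1.** When $F=G$, the assumptions of [8, Theorem 2.3] imply (B1)–(B2), with $\delta_m$ of order $1/m$. Our proof of (i) uses the deletion of two observations, as is done there. The variance stated in [14] is the one in (iv) with $c$ omitted.

Now consider the halfspace depth $HD(x;F)$, the infimum of $F(H)$ over closed halfspaces $H$ containing $x$. Each $X_i$ contributes to its own sample depth. We remove this contribution by setting

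$$
L(X_i)=m\,HD(X_i;F_m)-1,\qquad L(Y_j)=m\,HD(Y_j;F_m).
$$

Then $Q_{mn}$ is the proportion of pairs $(i,j)$ with $L(X_i)<L(Y_j)$. Let $T_{mn}$ be the proportion with $L(X_i)=L(Y_j)$.

**THEOREM 2.** *Let the depth be $HD$ and let $F=G$ be atomless. In* (i) *and* (ii), *$F$ and $d$ may depend on $(m,n)$.*

(i) *The pooled sample can be listed in nondecreasing order of $L$ so that all $\binom{m+n}m$ sequences of sample labels are equally likely. The proportion $W_{mn}$ of pairs in which $X_i$ precedes $Y_j$ therefore has exactly the Mann–Whitney null distribution, and*

$$
Q_{mn}\le W_{mn}\le Q_{mn}+T_{mn}.
$$

(ii) *The limit* (1.1) *holds if and only if $T_{mn}=o_p(\sigma_{mn})$.*

(iii) *If $F$ is fixed and $HD(X;F)$ has a continuous distribution, then $W_{mn}$ and $Q_{mn}+T_{mn}/2$ both equal $Q^0_{mn}+o_p(\sigma_{mn})$. Both then satisfy* (1.1) *in place of $Q_{mn}$. This applies to every $F$ with a density.*

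**THEOREM 3.** *Let the depth be $HD$ and let $F=G$.*

(i) *If $d\le6$ and $F$ has a bounded density and finite moments of all orders, then $ET_{mn}=O(m^{-1/2-1/500})$ and* (1.1) *holds.*

(ii) *Let $d\ge2$ and $0\le\gamma<1$, and let $F$ have density proportional to $(1-|x|)^{-\gamma}$ on the unit ball. Suppose that $\liminf n/m>0$. If $d+6\gamma\ge7$, then* (1.1) *fails. If $d+6\gamma>7$, then $(Q_{mn}-1/2)/\sigma_{mn}\to-\infty$ in probability.*

**REMARK 2.** Part (i) covers every log-concave density and every bounded density with bounded support. Taking $\gamma=0$ in (ii) shows that the restriction $d\le6$ is sharp. Taking $\gamma\ge5/6$ shows that boundedness cannot be dropped in any dimension $d\ge2$. The proof of (ii) also shows that the tie condition (A4) of [14] can fail for halfspace depth with continuous $F$, contrary to Example 2 there.

## 3. Proofs of the main results and auxiliary lemmas

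### 3.1. General depth functions

**PROOF OF THEOREM 1.** (i) A superscript $(i)$ or $(12)$ indicates that $X_i$, or both $X_1$ and $X_2$, have been deleted from the sample. Put $h_m(x)=P\{D_m(x)\le D_m(Y)\mid F_m\}$ and $h=a+Q$.

Changing a function uniformly by at most $\delta$ can alter the comparison of two of its values only if they lie within $2\delta$ of each other. By (B2), deleting $X_1$ therefore changes $1\{D_m(X_1)\le D_m(Y)\}$ with probability at most

$$
E\rho_{m-1}+o(1/m)=o(m^{-1/2}). \tag{3.1}
$$

The same bound holds for $1\{D_m(X)\le D_m(Y)\}$. With (B1), it follows that the first indicator equals $1\{D(X_1)\le D(Y)\}$ with probability tending to one. Computing the conditional variance given the $X_i$, and then using (3.1), we obtain

$$
Q_{mn}-Q^0_{mn}=\frac1m\sum_i(h_m-h)(X_i)+o_p(n^{-1/2})=\Delta_m+\frac1m\sum_iU_i+o_p(\sigma_{mn}),
$$

where $U_i=(h^{(i)}-h)(X_i)-\Delta^{(i)}$. Since $EU_1^2\to0$ by (B1), it suffices to show that $EU_1U_2=o(1/m)$.

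For $i=1,2$, put $V_i=(h^{(12)}-h)(X_i)-\Delta^{(12)}$. Both $U_i$ and $V_i$ have mean zero given the observations other than $X_i$. Also, $V_1$ does not involve $X_2$, and $V_2$ does not involve $X_1$. Hence

$$
EU_1U_2=E(U_1-V_1)(U_2-V_2).
$$

Let $\rho(x)=P\{|D^{(12)}(x)-D^{(12)}(Y)|\le2\delta_{m-2}\mid X_3,\dots,X_m\}$. Outside an event of probability $o(1/m)$, we have $|U_i-V_i|\le\rho(X_i)+\int\rho\,dF$. Conditional independence gives $|EU_1U_2|\le4E\rho_{m-2}^2+o(1/m)=o(1/m)$.

(ii) Fix $\varepsilon$ and a partition as in (B4). Let $A_i,\hat A_i$ be the images under $D$ of $F,F_m$ restricted to $K_i$. Define $B_j,\hat B_j$ likewise from $G,G_n$, and let $f_i,g_j$ be the densities of $A_i,B_j$. Put

$$
Q_{ij}(s)=\iint1\{t\le t'+s\}\,dA_i(t)\,dB_j(t'),
$$

and define $\hat Q_{ij}$ in the same way from $\hat A_i,\hat B_j$. Since $f_i,g_j\in L^2$, the function $Q_{ij}$ is continuously differentiable, with $Q_{ij}'(0)=\int f_ig_j$. Moreover,

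$$
(\hat Q_{ij}-Q_{ij})(s)=\int(\hat A_i-A_i)(-\infty,t+s]\,d\hat B_j(t)+\int(\hat B_j-B_j)[t-s,\infty)\,dA_i(t).
$$

Asymptotic equicontinuity of these univariate empirical processes now gives, uniformly for bounded $s$,

$$
\hat Q_{ij}(m^{-1/2}s)=\hat Q_{ij}(0)+m^{-1/2}s\int f_ig_j+o_p(\sigma_{mn}). \tag{3.2}
$$

Let $s_{ij}^-$ and $s_{ij}^+$ be the infimum and supremum of $e_m(y)-e_m(x)$ over $K_i\times K_j$. Then $Q_{mn}$ lies between the two sums $\sum\hat Q_{ij}(m^{-1/2}s_{ij}^\pm)$, and $\sum\hat Q_{ij}(0)=Q^0_{mn}$. Likewise, $\Lambda(e_m)$ lies between the two sums $\sum s_{ij}^\pm\int f_ig_j$.

If $\sup|e_m|\le R$ and the oscillations in (B4) are at most $\varepsilon$, the last two sums differ by at most

$$
2\varepsilon\int fg+4R\left(\int f_0g+\int fg_0\right).
$$

This tends to zero with $\varepsilon$, because $g(D(X))$ and $f(D(Y))$ are integrable. Together with (3.2), this proves (ii).

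(iii) If $F=G$, then $\Lambda=0$ in case (ii), and $0\le\Delta_m\le\rho_m/2$ by symmetry in case (i). Apply (2.1).

(iv) On the event $\sup|e_m|\le R$, the remainder in (2.2) is bounded in $L^2$ uniformly in $z$ and $m$. It therefore tends to zero in $L^1$ on that event, for almost every $z$. Since $\Lambda$ is integration against a finite signed measure dominated by $F+G$, we get $\Lambda(e_m)=m^{-1/2}\sum c(X_i)+o_p(1)$. Now use (ii) and (2.1). □

### 3.2. The exact coupling

Write $M=m+n$. The *$k$th layer* is the set of pooled observations with $L=k$. Let $\alpha_k$ and $\beta_k$ be the proportions of the two samples lying in it, so that $T_{mn}=\sum_k\alpha_k\beta_k$.

**LEMMA 1.** *Theorem* 2(i) *holds. Moreover, the $t$th point of the list is determined by the unlabeled pooled sample and the first $t-1$ labels.*

**PROOF.** Condition on the unlabeled pooled sample. Its points are distinct, and all labelings are equally likely. Each direction $u$ for which the projections $\langle u,z\rangle$ are distinct defines a linear order on these points. Enumerate the resulting orders as $\prec_1,\dots,\prec_R$, without using the labels.

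A small perturbation of $u$ cannot increase $\#\{i:\langle u,X_i\rangle\le\langle u,z\rangle\}$. Hence every pooled observation $z$ satisfies

$$
L(z)=\min_{r\le R}\#\{i:X_i\prec_r z\}. \tag{3.3}
$$

We inspect the labels in rounds $k=0,1,\dots,m$. In round $k$, for each $r=1,\dots,R$ in turn, run through the points in the order $\prec_r$ and inspect every label not yet seen. Stop immediately after passing the $(k+1)$st $X$-point of that order, or when no points remain. List the points in their order of first inspection.

A point is reached in round $k$ exactly when at most $k$ of the $X_i$ precede it in some order. By (3.3), $z$ is first inspected in round $L(z)$, so the list is sorted by $L$. This gives the two inequalities.

The next point to be inspected always depends only on labels already seen. The labeling can therefore be recovered from the sequence of inspected labels. The map from labelings to sequences is thus a bijection, and the sequence is uniformly distributed. □

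**LEMMA 2.** *The difference $W_{mn}-Q_{mn}-T_{mn}/2$ is $O_p(\sigma_{mn})$. It is $o_p(\sigma_{mn})$ if $T_{mn}\to0$ in probability.*

**PROOF.** Draw $M$ independent uniform variables on $(0,1)$, independently of the data, and attach the $t$th smallest to the $t$th point of the list. By Lemma 1, the values attached to the two samples have the joint law of two independent uniform samples. Denote their empirical distribution functions by $A$ and $B$.

The layers correspond to intervals $I_k=(t_{k-1},t_k]$ that partition $(0,1]$. Let $\omega_k$ be the oscillation of $A-B$ on $[t_{k-1},t_k]$. Then $|\alpha_k-\beta_k|\le\omega_k$, and

$$
W_{mn}-Q_{mn}=\sum_k\int_{I_k}(A-A(t_{k-1}))\,dB,\qquad
\int_{I_k}(B-B(t_{k-1}))\,dB=\frac{\beta_k^2}2+\frac{\beta_k}{2n}.
$$

It follows that

$$
|W_{mn}-Q_{mn}-T_{mn}/2|\le\tfrac32\max_k\omega_k+\tfrac1{2n}.
$$

By Donsker's theorem, $(A-B)/\sigma_{mn}$ is bounded in probability and asymptotically equicontinuous. This proves the first claim. If $T_{mn}\to0$, then $\max_k\alpha_k\beta_k\to0$, and the Glivenko–Cantelli theorem gives $\max_k|I_k|\to0$ in probability. The second claim follows. □

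**PROOF OF THEOREM 2.** Part (i) is Lemma 1.

(ii) The variable $Z=(W_{mn}-1/2)/\sigma_{mn}$ is asymptotically standard normal, so sufficiency follows from (i).

Conversely, suppose that $Z'=(Q_{mn}-1/2)/\sigma_{mn}$ has the same limit. The nonnegative variable $\arctan Z-\arctan Z'$ then has expectation tending to zero. By tightness, $W_{mn}-Q_{mn}=o_p(\sigma_{mn})$. The first claim of Lemma 2 gives $T_{mn}=O_p(\sigma_{mn})=o_p(1)$, and the second then gives $T_{mn}=o_p(\sigma_{mn})$.

(iii) The values $L(z)/m$ approximate $HD(z;F)$ uniformly, because halfspaces form a Glivenko–Cantelli class. By continuity of the depth distribution, the largest proportion of either sample having true depth in an interval of vanishing length tends to zero. Hence $T_{mn}\to0$ in probability. By Lemma 2, it remains to compare $W_{mn}$ with $Q^0_{mn}$.

Let $\xi_t$ indicate that the $t$th listed point is an $X$-point. Let $q_t$ be $t$ minus the rank of that point according to true depth. The observations just made also give $\max_t|q_t|=o_p(M)$. In addition,

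$$
\sum_tq_t=0,\qquad mn(Q^0_{mn}-W_{mn})=\sum_t\xi_tq_t.
$$

Use the filtration generated by the unlabeled sample and the successive labels. Then $q_t$ is predictable by Lemma 1, and $\xi_t$ has conditional mean $\pi_t=(m-\sum_{s<t}\xi_s)/(M-t+1)$. Since $\pi_{t+1}-\pi_t=-(\xi_t-\pi_t)/(M-t)$, we have

$$
\sum_t\xi_tq_t=\sum_{t<M}(\xi_t-\pi_t)\Big(q_t-\frac1{M-t}\sum_{s>t}q_s\Big).
$$

The coefficients are predictable, because $\sum_{s>t}q_s=-\sum_{s\le t}q_s$. This is therefore a martingale. Its predictable quadratic variation is at most

$$
4\max_tq_t^2\sum_t\pi_t(1-\pi_t)=o_p(mnM),
$$

since $E\pi_t(1-\pi_t)\le mn/M^2$. By Lenglart's inequality, the martingale is $o_p(\sqrt{mnM})=o_p(mn\sigma_{mn})$, as required.

Finally, suppose that $F$ has a density, and fix $t$. The set $K=\{HD(\cdot;F)\ge t\}$ is convex, so its boundary is null. If an interior point $z$ has depth $t$, choose a halfspace of mass $t$ with $z$ on its boundary. A slightly smaller translate still meets $K$, and so has the same mass. The density thus vanishes almost everywhere on a half-ball centered at $z$. By the Lebesgue differentiation theorem, such points form an $F$-null set. Hence $HD(X;F)$ has no atoms. □

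### 3.3. Counting ties

Assume the hypotheses of Theorem 3(i). Since $ET_{mn}$ does not depend on $n$, we take $n=m$. Put $\theta=2/7$ and $\ell=m^\varepsilon$, where $0<\varepsilon<1/100$. We write $u\lesssim v$ if $u\le C\ell^Cv$ for all large $m$, where $C$ depends only on $F$.

Let $\mathcal Y=\{Y_1,\dots,Y_m\}$. For a set $E$, let $\eta(E)$ and $\eta'(E)$ count the $X_i$ and the $Y_j$ in $E$, and put $\mu(E)=mF(E)$. Write $N(y)=m\,HD(y;F_m)$. Enumerate the closed halfspaces with rational coefficients, and let $H_y$ be the first one that contains $y$ and has $\eta(H_y)=N(y)$. Such a halfspace exists because the sample is finite.

Let $\Omega_X$ be the event that

$$
|\eta(E)-\mu(E)|\le\sqrt{\ell\mu(E)}+\ell \tag{3.4}
$$

for every Boolean combination $E$ of at most twelve halfspaces. Let $\Omega\subset\Omega_X$ be the event that (3.4) also holds for $\eta'$ and that $\max_j|Y_j|\le\ell$.

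The Vapnik–Chervonenkis relative deviation inequalities [4, Theorem 5.1] bound the probability that $\mu-\eta>\sqrt{\ell\mu}$, or that $\eta-\mu>\sqrt{\ell\eta}$, for some set of a class by $8\,\mathbb S(2m)e^{-\ell/4}$. Here the shatter coefficient $\mathbb S$ is polynomial. With the moment assumption, this gives $P(\Omega^c)=O(m^{-10})$. On $\Omega$, the three numbers $1+\eta(E)$, $1+\eta'(E)$ and $1+\mu(E)$ are each $\lesssim$ the others.

The next lemma combines the random thinning of Clarkson and Shor [5] with Dudley's covering of a convex surface [6].

**LEMMA 3.** *The following holds on $\Omega$. Let $r\ge1$, and let $S_1,\dots,S_J\subset\mathcal Y$ lie in pairwise disjoint convex sets. Suppose that each $y\in S_i$ belongs to a closed halfspace containing at most $r$ points of $S_i$. Then*

$$
\sum_i|S_i|\lesssim m(Jr/m)^\theta.
$$

**PROOF.** Consider one set $S=S_i$, and let $v$ be the volume of its convex hull. Every parallelepiped $E$ has $\eta'(E)\lesssim1+m\operatorname{vol}E$. In particular, $|S|\lesssim1$ if $v=0$, so assume $v>0$.

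Retain each point of $S$ independently with probability $1/(2r)$. Let $S'$ consist of the retained points whose halfspace contains no other retained point. Then $E|S'|\ge|S|/(4r)$.

Parallelepipeds cut out only $m^{O(1)}$ subsets of $S$. By Chernoff's bound, with probability at least $1-1/m$ every parallelepiped $E$ contains $\lesssim1+m\operatorname{vol}(E)/r$ retained points. Fix an outcome with this property and with $|S'|\ge|S|/(4r)-1$.

By John's theorem, an affine map places the convex hull of $S$ between concentric balls of radii $1$ and $d$. In the new coordinates, each parallelepiped $E$ contains $\lesssim1+\lambda\operatorname{vol}E$ points of $S'$, where $\lambda=mv/r$.

Each $y\in S'$ has a unit outer normal $u_y$ to $\operatorname{conv}S'$. The points $y+u_y$ lie on the boundary of the unit neighborhood of $\operatorname{conv}S'$. For $\delta\le1$, this convex surface can be covered by $O(\delta^{1-d})$ sets of diameter $\delta$.

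Suppose that $y+u_y$ and $z+u_z$ lie in the same covering set. Since $\langle y-z,u_y-u_z\rangle\ge0$, both $|y-z|$ and $|u_y-u_z|$ are at most $\delta$. Furthermore,

$$
0\le\langle u_y,y-z\rangle\le\langle u_y-u_z,y-z\rangle\le\delta^2.
$$

The points belonging to one covering set thus lie in a box of volume $O(\delta^{d+1})$. Taking $\delta=\min(1,\lambda^{-1/(d+1)})$ and using $d\le6$, we obtain

$$
|S'|\lesssim1+\lambda^{(d-1)/(d+1)}\lesssim1+\lambda^{1-\theta}.
$$

Consequently $|S_i|\lesssim r+r^\theta(mv_i)^{1-\theta}$, where $v_i$ is the volume of $\operatorname{conv}S_i$. These hulls are disjoint, so $\sum v_i\lesssim1$. Hölder's inequality gives $\sum|S_i|\lesssim Jr+m(Jr/m)^\theta$. The first term can be dropped, since the claim is trivial when $Jr>m$. □

For a closed halfspace $H$, let $\mathcal C(H;r,s)$ be the set of points $y$ such that

- $|N(y)-\eta(H)|\le s$, and
- $y\in H'$ for some closed halfspace $H'$ with $\mu(H\triangle H')\le r$.

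**LEMMA 4.** *The following hold on $\Omega$ for all $r\ge1$.*

(i) *The number of $y\in\mathcal Y$ with $N(y)$ in any given interval of length $r$ is $\lesssim m(r/m)^\theta$.*

(ii) *For any closed halfspaces $H_1,\dots,H_J$, the union of the sets $\mathcal C(H_i;r,r)$ contains $\lesssim m(Jr/m)^\theta$ points of $\mathcal Y$.*

**PROOF.** We first show that, for a closed halfspace $H$,

$$
\eta(H)\le k+r\quad\Longrightarrow\quad\#\{y\in\mathcal Y\cap H:N(y)\ge k\}\lesssim r. \tag{3.5}
$$

Translate the boundary of $H$ to the farthest of the points being counted. The resulting smaller halfspace contains at least $k$ of the $X_i$. The slab that was removed therefore has $\eta\le r$, and its closure contains all the points being counted. This proves (3.5).

Part (i) follows from (3.5), applied to the halfspaces $H_y$, and Lemma 3 with $J=1$.

For (ii), arrange that $\eta(H_1)\le\dots\le\eta(H_J)$. Assign to each point $y$ in question an index $i(y)$ with $y\in\mathcal C(H_{i(y)};r,r)$. If $y\in H_h$ for some $h\le i(y)$, then $N(y)\ge\eta(H_h)-r$. By (3.5), there are $\lesssim\min(m,Jr)\le m(Jr/m)^\theta$ such points. Discard them.

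Put $H_{J+1}=\mathbb R^d$. The cells $C_h=H_h\setminus\bigcup_{i<h}H_i$ are convex and partition $\mathbb R^d$. A remaining point $y$ lies in a cell $C_h$ with $h>i(y)$, and this cell is disjoint from $H_{i(y)}$. The halfspace $H'\ni y$ from the definition of $\mathcal C$ then satisfies $H'\cap C_h\subset H'\setminus H_{i(y)}$. It thus contains $\lesssim r$ points of $\mathcal Y\cap C_h$. Apply Lemma 3. □

We next show that two points with very different minimizing halfspaces are unlikely to be tied. The proof uses a pivotal identity of Margulis–Russo type. For a related Gaussian problem, see Belloni, Fang and Shen [3].

**LEMMA 5.** *Let $r\ge m^{1/9}$, $\tau=2\ell\sqrt r$ and $\mathcal C_r(x)=\mathcal C(H_x;2r,4\tau)$. For fixed $x,y\in\mathbb R^d$, let*

$$
\mathcal T=\{N(x)=N(y),\ r<\mu(H_x\triangle H_y)\le2r\}.
$$

*Then, uniformly in $x$, $y$ and $r$,*

$$
P(\mathcal T)\lesssim r^{-1/2}\big[P\{y\in\mathcal C_r(x)\}+P\{x\in\mathcal C_r(y)\}\big]+m^{-5}.
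$$

**PROOF.** *Step 1: choosing a direction.* For a halfspace $H$ and a unit vector $v$, let $H^v$ be a halfspace with outer normal $v$ and $F(H^v)=F(H)$. We allow $H^v=\varnothing$ or $\mathbb R^d$. By nestedness,

$$
\mu(H^v\triangle H'^v)=|\mu(H)-\mu(H')|.
$$

Halfspaces form a Vapnik–Chervonenkis class, so they have a $1/m$-net in $L^1(F)$ of size $m^{O(1)}$. Let $V$ be the set of outer normals of this net. Every $H$ then has some $v\in V$ with $\mu(H\triangle H^v)\le2$.

Define probability weights on $V$ by

$$
w_v(H)\propto\exp\{-\mu(H\triangle H^v)/r\}.
$$

Call $v$ *admissible for $H$* if $\mu(H\triangle H^v)\le\ell r$. The inadmissible directions have total weight $o(1)$, uniformly in $H$. If $\mu(H\triangle H')\le2r$, then $w_v(H')\ge e^{-8}w_v(H)$ for all $v$.

Put

$$
\begin{aligned}
\chi_v(H,H')&=\mu\big((H\triangle H')\cap(H\triangle H^v)\big)\\
&=\tfrac12\big[\mu(H\triangle H')+\mu(H\triangle H^v)-\mu(H'\triangle H^v)\big].
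\end{aligned}
$$

The triangle inequality gives

$$
\chi_v(H,H')+\chi_v(H',H)\ge\mu(H\triangle H')-|\mu(H)-\mu(H')|.
$$

On $\mathcal T\cap\Omega_X$ we have $\eta(H_x\setminus H_y)=\eta(H_y\setminus H_x)$, so (3.4) gives $|\mu(H_x)-\mu(H_y)|\le r/2$. For each $v$, at least one of $\chi_v(H_x,H_y)$ and $\chi_v(H_y,H_x)$ is therefore at least $r/4$.

Let $\phi(x,y)$ be the total weight $w_v(H_x)$ of those $v$ that are admissible for $H_x$ and satisfy $\chi_v(H_x,H_y)\ge r/4$. We have shown that

$$
\phi(x,y)+\phi(y,x)\ge e^{-8}-o(1)\quad\text{on }\mathcal T\cap\Omega_X. \tag{3.6}
$$

*Step 2: a monotone event.* Fix a rational halfspace $H$ and an admissible $v$. Put

$$
A_-=H\setminus H^v,\qquad A_+=H^v\setminus H,\qquad A=A_-\cup A_+,
$$

so that $\mu(A_-)=\mu(A_+)$. We shall bound the probability of

$$
\mathcal E=\mathcal T\cap\Omega_X\cap\{H_x=H,\ \chi_v(H,H_y)\ge r/4\}.
$$

We may assume that $\mu(A)>0$ and that some closed halfspace $H'\ni y$ has $\mu(H\triangle H')\le2r$, since otherwise $\mathcal E$ is empty.

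For closed halfspaces $E$, set $\tilde\eta(E)=\eta(E\setminus A)+\mu(E\cap A)$, and let $\tilde N(y)=\inf_{E\ni y}\tilde\eta(E)$. On $\Omega_X$, we have $|\tilde\eta(E)-\eta(E)|\le\tau$ for all such $E$. Consider the event

$$
\mathcal B=\{H_x=H,\ N(y)\ge\eta(H),\ |\tilde N(y)-\tilde\eta(H)|\le2\tau\}.
$$

Then

$$
\mathcal E\subset\mathcal B,\qquad \mathcal B\cap\Omega_X\subset\{H_x=H,\ y\in\mathcal C_r(x)\}. \tag{3.7}
$$

Moving an observation from $A_-$ to $A_+$ leaves $\tilde\eta$ unchanged. It lowers $\eta(H)$ by one, and it lowers the count of any other halfspace by at most one. Such a move therefore preserves $\mathcal B$.

*Step 3: pivotal observations.* Let $Z$ be independent of the sample, with law $F$ conditioned on $A_-$. Define

$$
\Pi=\sum_{i:X_i\in A_+}P\{\mathcal B\text{ fails when }X_i\text{ is replaced by }Z\mid X_1,\dots,X_m\}.
$$

Since $A_-$ and $A_+$ have equal mass, $P(\mathcal B,\,X_i\in A_-)$ equals the probability that $X_i\in A_+$ and that $\mathcal B$ holds after the replacement. By Step 2, the latter event is contained in $\mathcal B$. Summing over $i$ yields

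$$
E[1_{\mathcal B}\Pi]=E[1_{\mathcal B}(\eta(A_+)-\eta(A_-))]. \tag{3.8}
$$

On $\mathcal E$, replacing $X_i\in A_+$ by $Z$ changes $\eta(H_y)-\eta(H)$ from zero to $1_{H_y}(Z)-1_{H_y}(X_i)-1$. This destroys $\mathcal B$ whenever $X_i\in H_y$ or $Z\notin H_y$. Hence

$$
\Pi\ge\max\left\{\eta(A_+\cap H_y),\ \eta(A_+)\frac{\mu(A_-\setminus H_y)}{\mu(A_-)}\right\}\ge\frac r{16}.
$$

The last inequality follows from (3.4), the equality $\mu(A_-)=\mu(A_+)$, and

$$
\mu(A_+\cap H_y)+\mu(A_-\setminus H_y)=\chi_v(H,H_y)\ge r/4.
$$

On $\Omega_X$ we also have $|\eta(A_+)-\eta(A_-)|\le2\tau$. Thus (3.7) and (3.8) give

$$
\frac r{16}P(\mathcal E)\le2\tau P\{H_x=H,\ y\in\mathcal C_r(x)\}+mP\{H_x=H,\ \Omega_X^c\}.
$$

Multiply by $w_v(H)$ and sum over admissible $v$ and over $H$. This gives

$$
E[\phi(x,y)1_{\mathcal T\cap\Omega_X}]\lesssim r^{-1/2}P\{y\in\mathcal C_r(x)\}+m^{-5}.
$$

Interchange $x$ and $y$, add, and apply (3.6). □

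**PROOF OF THEOREM 3.** (i) Consider a uniformly random arrangement of $m$ labels of each kind. By Hoeffding's inequality for sampling without replacement, with probability $1-O(1/m)$ every block of consecutive positions satisfies $\#X\le2\,\#Y+C\log m$. The layers are such blocks, by Lemma 1. Therefore

$$
ET_{mm}\le2E\sum_k\beta_k^2+O\Big(\frac{\log m}m\Big)\le2P\{N(Y_1)=N(Y_2)\}+O\Big(\frac{\log m}m\Big). \tag{3.9}
$$

Put $r_0=m^{1/9}$. We divide the pairs according to the distance $\mu(H_{Y_1}\triangle H_{Y_2})$. All counts below are made on $\Omega$.

*Distance at most $r_0$.* For $x\in\mathcal Y$, let $\nu(x)$ count the $y\in\mathcal Y$ with $\mu(H_x\triangle H_y)\le r_0$. Fix $s\ge1$. Among the points with $\nu\ge s$, choose a maximal family $x_1,\dots,x_J$ whose halfspaces are pairwise more than $2r_0$ apart.

The sets counted by the $\nu(x_i)$ are disjoint. By (3.4) and maximality, these sets and all points with $\nu\ge s$ lie in $\bigcup_i\mathcal C(H_{x_i};4r_0,4r_0)$. By Lemma 4(ii), both $Js$ and $\#\{\nu\ge s\}$ are $\lesssim m(Jr_0/m)^\theta$. Multiplying the two bounds and using $2\theta<1$, we get

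$$
s\,\#\{\nu\ge s\}\lesssim m^2(r_0/m)^{2\theta}.
$$

Summation over dyadic $s$ gives

$$
P\{\mu(H_{Y_1}\triangle H_{Y_2})\le r_0\}\lesssim(r_0/m)^{4/7}=m^{-32/63}. \tag{3.10}
$$

*Distance in $(r,2r]$, where $r_0\le r\le m$.* Now let $\nu(x)=|\mathcal C_r(x)\cap\mathcal Y|$. Among the points of $\mathcal Y$ with $\nu\ge s$, choose a maximal family $x_1,\dots,x_J$ whose values of $N$ are pairwise more than $8\tau$ apart. The sets $\mathcal C_r(x_i)$ are disjoint and $4\tau\le2r$. Lemma 4(ii) therefore gives

$$
s\lesssim mJ^{\theta-1}(r/m)^\theta.
$$

By maximality and Lemma 4(i),

$$
\#\{\nu\ge s\}\lesssim m\min\{1,J(\tau/m)^\theta\}\le mJ^{1-\theta}(\tau/m)^{\theta(1-\theta)}.
$$

The powers of $J$ cancel in the product. Summing over dyadic $s$, we obtain

$$
P\{Y_2\in\mathcal C_r(Y_1)\}\lesssim(r/m)^\theta(\tau/m)^{\theta(1-\theta)}\lesssim m^{-24/49}r^{19/49}.
$$

By Lemma 5, ties at this distance have probability

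$$
\lesssim m^{-24/49}r^{-11/98}\le m^{-1/2-1/441}.
$$

Sum over $r=2^ir_0$ and combine with (3.9) and (3.10). This gives $ET_{mn}\lesssim m^{-1/2-1/441}$, and a sufficiently small $\varepsilon$ yields the stated rate. Since $\sigma_{mn}\ge(12m)^{-1/2}$, Theorem 2(ii) gives (1.1).

(ii) We use disjoint caps, as is standard for random polytopes [2]. A cap of small height $h$ has mass of order $h^{(d+1)/2-\gamma}$, and the ball contains of order $h^{-(d-1)/2}$ disjoint such caps. Choose $h$ so that each has mass $1/m$. Their number is then

$$
K\asymp m^{1-\kappa},\qquad\kappa=\frac{2-2\gamma}{d+1-2\gamma}<1.
$$

Consider the number of caps containing exactly one $X_i$, and the number containing none. Each has mean asymptotic to $K/e$. Each has variance $O(K)$, since the indicators for distinct caps have covariance $O(1/m)$. With probability tending to one, both numbers therefore exceed $K/3$.

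An $X_i$ that is alone in its cap has $L=0$, and so does any $Y_j$ in a cap containing no $X_i$. Since $nK/m\to\infty$, with probability tending to one

$$
T_{mn}\ge\alpha_0\beta_0\ge\frac K{3m}\cdot\frac K{4m}\asymp m^{-2\kappa}.
$$

Here $\sigma_{mn}\asymp m^{-1/2}$, and $\kappa\le1/4$ exactly when $d+6\gamma\ge7$. Theorem 2(ii) gives the first assertion. If $d+6\gamma>7$, then $T_{mn}/\sigma_{mn}\to\infty$ in probability, and Lemma 2 gives the second. □

## 4. Applications and examples

**EXAMPLE 1 (Halfspace depth under alternatives).** Suppose that $F$ and $G$ have densities and that (B3) holds. Write $H(z,u)=\{x:\langle u,x-z\rangle\le0\}$ for unit vectors $u$. The function $F(H(z,u))$ is jointly continuous. We claim that it has a unique minimizing direction $u(z)$ for $(F+G)$-almost every $z$.

If $z$ has two minimizers $u$ and $\tilde u$, then $\langle u,w\rangle>\varepsilon$ and $\langle\tilde u,w\rangle<-\varepsilon$ for some rational $w$ and $\varepsilon>0$. Fix $(w,\varepsilon)$, and let $E$ be the set of such $z$. Let $\Gamma$ be the open cone generated by the open ball of radius $\varepsilon$ about $w$.

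If $z,z'\in E$ and $z'-z\in\Gamma$, then each point lies in a minimizing halfspace of the other, so their depths agree. By (B3), $E\cap(z+\Gamma)$ is $(F+G)$-null for every $z\in E$. The Lebesgue density theorem shows that $E$ is $(F+G)$-null, which proves the claim.

Let $K$ be a compact subset of the set of uniqueness. On $K$, the map $u(z)$ is continuous, and empirical minimizers $\hat u(z)$ converge to it uniformly. With $\mathbb G_m=\sqrt m(F_m-F)$,

$$
\mathbb G_m(H(z,\hat u(z)))\le e_m(z)\le\mathbb G_m(H(z,u(z))).
$$

Halfspaces form a Donsker class. Hence $\sup|e_m|=O_p(1)$, and $e_m(z)=\mathbb G_m(H(z,u(z)))+o_p(1)$ uniformly on $K$; compare Massé [12]. Taking $K$ of nearly full measure and dividing it into small pieces verifies (B4) and (2.2).

**COROLLARY 1.** *If $F$ and $G$ have densities and* (B3) *holds for halfspace depth, then Theorem* 1(iv) *applies with $\psi(z,x)=1\{x\in H(z,u(z))\}-HD(z;F)$.*

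For $F=U(0,1)$ and $G=U(0,1/2)$, one finds $c(x)=1-2x$, $v_1=5/12$ and $v_2=1/12$. This recovers the counterexample in [8, Theorem 2.1(a)].

**EXAMPLE 2 (Mahalanobis depth).** Take $D(x;F)=\{1+(x-\mu)'\Sigma^{-1}(x-\mu)\}^{-1}$, where $\mu$ and $\Sigma$ are the mean and the nonsingular covariance matrix of $F$. The first two derivatives in $(\mu,\Sigma)$ are locally bounded, uniformly in $x$. If $E|X|^4<\infty$, then $e_m$ is, up to a uniform $o_p(1)$, a finite linear combination of fixed bounded functions with asymptotically linear coefficients. This gives (B4) and (2.2).

**COROLLARY 2.** *If $E|X|^4<\infty$ and* (B3) *holds for Mahalanobis depth, then Theorem* 1(iv) *applies.*

**EXAMPLE 3 (Uniform rates are not enough).** Let $F=G=U(0,1)$ and

$$
D(x;H)=\tfrac12HD(x;H)+\tfrac12H(\{x\})^{1/2}.
$$

This is not a center-outward depth, but such functions are admitted by Remark 2 of [14]. Conditions (A1)–(A4) of [14] hold, the last by the second moments of uniform spacings. So does the squared-moment version of (A3) used in [7].

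Here $Q_{mn}$ counts the pairs with $HD(X_i;F_m)+m^{-1/2}\le HD(Y_j;F_m)$. Apply the proof of Theorem 1(ii) to $HD$, with every $s_{ij}^\pm$ lowered by one. It gives $Q_{mn}=Q^0_{mn}-2m^{-1/2}+o_p(\sigma_{mn})$, so (1.1) fails when $m=n$. Thus a condition such as (B2) or (B4) is needed even under the null hypothesis.

## 5. Power properties of the rank sum tests

*Level.* For halfspace depth, Theorem 2(i) gives $P(Q_{mn}\le t)\ge P(W_{mn}\le t)$ at every sample size. A test for an increase in scale that refers $Q_{mn}$ to Mann–Whitney tables therefore rejects at least as often as the exact test. For the uniform distribution on a ball with $d\ge8$ and $m=n$, its size tends to one. Giving half weight to ties in the unadjusted depths, as in [8], can only lower the statistic further. The statistic $Q_{mn}+T_{mn}/2$ removes the bias and needs no additional depth computations.

*Local alternatives.* The correction loses no local power relative to knowing the true depth. Let $F$ be as in Theorem 2(iii), and let the $Y_j$ have distribution $G^{(n)}$, where

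$$
\int\Big[\sqrt n\big(\sqrt{dG^{(n)}}-\sqrt{dF}\big)-\tfrac12s\sqrt{dF}\Big]^2\to0
$$

for some score $s\in L^2(F)$. Suppose that $m/(m+n)\to\lambda$, and compute $b$ with $G=F$. By contiguity, (2.1) and Le Cam's third lemma [10], the standardized versions of $W_{mn}$, $Q_{mn}+T_{mn}/2$ and $Q^0_{mn}$ all converge to

$$
N\big(\sqrt{12\lambda}\,E[b(X)s(X)],\,1\big).
$$

*Fixed alternatives.* Normal approximations to the power should use the variance in Theorem 1(iv). If $X$ and $Y$ have the same conditional distribution given their depth, then $\Lambda=0$ and the variance of [14] is correct. This is the case for Mahalanobis depth in the pure scale model $F=N_2(0,I)$, $G=N_2(0,\sigma^2I)$ considered there.

## 6. Concluding remarks

For halfspace depth, ties are the only obstruction to the Liu–Singh conjecture. For bounded densities with finite moments, they are always negligible up to dimension six, and they need not be in any higher dimension. The proof of Lemma 1 uses only the representation (3.3). It therefore also gives exact tests for halfspace depth computed from finitely many directions, provided these are chosen independently of the labels and the projections have no ties.

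Several questions remain open. We have not identified the limiting law for the seven-dimensional ball, and we make no claim that the exponent $1/500$ or the moment condition in Theorem 3(i) is optimal. For other depths, such as simplicial depth, Theorem 1 gives only sufficient conditions.
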